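\documentclass[onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts,amsthm}
\usepackage[noadjust]{cite}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{New lower bounds for Tur\'an numbers of subdivided complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_t'$ be the graph obtained from the complete graph $K_t$ by subdividing every edge once. Answering a question of Erd\H{o}s, Conlon and Lee \cite{CL2021} proved that the Tur\'an exponent of $K_t'$ is smaller than $\frac32$. For $t\geq 6$, the best known lower bound on this exponent has been the value $\frac32-\frac{t-3/2}{t^2-t-1}$ given by the deletion method.

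In this paper, we prove that the deletion exponent is not tight for any $t$. Using cosets of random subspaces over a finite field, we show that $\ex(n,K_t')=\Omega(n^{\frac32-\frac{2}{2t+1}})$ for every $t\geq 3$. This improves the best known exponent for all $t\geq 6$, and it confirms a conjecture stated by Ferber, McKinley and Samotij \cite{FMS2020} for all the graphs $K_t'$. As a consequence, the number of $K_t'$-free graphs on $n$ vertices is $2^{O(\ex(n,K_t'))}$ for infinitely many $n$.
\end{abstract}

\section{Introduction}\label{secintro}

For a graph $H$, the Tur\'an number $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no copy of $H$. When $H$ is bipartite, even the order of magnitude of this function is unknown in most cases (see the survey \cite{FS2013}). One of the main difficulties is the lack of good constructions.

The standard general construction is the deletion method, which takes a random graph and removes one edge from every copy of $H$. If $H$ contains a cycle, it gives
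\begin{equation}\label{eqdeletion}
\ex(n,H)=\Omega\big(n^{2-1/m_2(H)}\big),\quad\text{where}\quad m_2(H)=\max_{F\subseteq H,~v(F)\geq 3}\frac{e(F)-1}{v(F)-2}.
\end{equation}
For strictly $2$-balanced graphs, Bohman and Keevash \cite{BK2010} improved (\ref{eqdeletion}) by a power of $\log n$. A conjecture stated by Ferber, McKinley and Samotij \cite{FMS2020} asserts that (\ref{eqdeletion}) can always be improved by a power of $n$: for every graph $H$ containing a cycle, there is an $\varepsilon>0$ such that
\begin{equation}\label{eqconj}
\ex(n,H)\geq \varepsilon n^{2-1/m_2(H)+\varepsilon}\quad\text{for all } n\geq 2.
\end{equation}
Algebraic constructions confirm this for some families, such as the even cycles \cite{LUW1995}.

In this paper, we consider the $1$-subdivision $K_t'$ of the complete graph $K_t$. These graphs have a special position in the theory, since every $C_4$-free bipartite graph with maximum degree two on one side is contained in one of them. A theorem of F\"uredi \cite{Furedi1991} (see also \cite{AKS2003}) gives $\ex(n,K_t')=O(n^{3/2})$, and in 1988, Erd\H{o}s \cite{Erdos1988} asked whether the exponent is smaller than $\frac32$ for every $t$. Conlon and Lee \cite{CL2021} proved that it is, and Janzer \cite{Janzer2019} strengthened their estimate. Together with (\ref{eqdeletion}), Janzer's theorem gives
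\begin{equation}\label{eqknown}
c_t\, n^{\frac32-\frac{t-3/2}{t^2-t-1}}\leq \ex(n,K_t')\leq C_t\, n^{\frac32-\frac{1}{4t-6}}.
\end{equation}

Much less progress has been made on the lower bound. Since $K_t'$ contains $K_3'=C_6$, the incidence graphs of generalized quadrangles \cite{Benson1966} give $\ex(n,K_t')=\Omega(n^{4/3})$, which is better than the lower bound in (\ref{eqknown}) only for $t\leq 5$. For the subdivision of $K_{s,t}$, Conlon, Janzer and Lee \cite{CJL2021} determined the order of magnitude when $t$ is sufficiently large in terms of $s$, and Zhang, Xu and Ge \cite{ZXG2020} gave an explicit construction for $s=3$ and $t=30$. These constructions do not improve (\ref{eqknown}). To the best of our knowledge, the deletion exponent in (\ref{eqknown}) has not been improved for any $t\geq 6$.

Our results are as follows:
\begin{itemize}
  \item A new lower bound for every $t\geq 3$:
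  \begin{equation*}
  \ex(n,K_t')=\Omega\big(n^{\frac32-\frac{2}{2t+1}}\big).
  \end{equation*}
  The exponent exceeds the deletion exponent by $\frac{1}{2(2t+1)(t^2-t-1)}$. In particular, (\ref{eqconj}) holds for all the graphs $K_t'$.
  \item An upper bound $2^{O(\ex(n,K_t'))}$ on the number of $K_t'$-free graphs on $n$ vertices for infinitely many $n$, and a lower bound on the multicolour Ramsey number of $K_t'$.
\end{itemize}
The gain in the exponent is small, and we do not determine the order of $\ex(n,K_t')$.

Our graphs are incidence graphs between the points of $\mathbb{F}_q^N$ and the cosets of a random family of subspaces. They are higher-dimensional relatives of the graphs of Wenger \cite{Wenger1991}, which can be described by parallel classes of lines. Every copy of $K_t'$ can be translated and rescaled, and all the resulting copies are destroyed by removing a single subspace. The idea of making deletion cheaper by using linearity to group the forbidden copies appears in the work of Gunderson, R\"odl and Sidorenko \cite{GRS1999} and of Conlon, Pohoata and Zakharov \cite{CPZ2021} on the Erd\H{o}s box problem. In our setting, linearity also creates many copies whose points are affinely dependent, and most of the proof is devoted to counting these.

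The rest of the paper is arranged as follows. Section II fixes the notation and collects two counting tools. Section III gives the construction and proves the lower bound. Section IV contains the two applications, and Section V lists some open questions.

\section{Preliminaries}\label{secpre}

\subsection{Notation}

The following conventions are used in all sections.
\begin{itemize}
  \item We write $[n]=\{1,\ldots,n\}$. The letter $q$ denotes a prime, and $\mathbb{F}_q$ is the field of order $q$.
  \item For a set $S$ in a vector space, $\spn S$ and $\aff S$ denote its linear span and its affine span, with $\aff\emptyset=\emptyset$.
  \item A \emph{dilation} of $\mathbb{F}_q^N$ is a map $x\mapsto \lambda x+v$ with $\lambda\in\mathbb{F}_q\setminus\{0\}$ and $v\in\mathbb{F}_q^N$. The dilations form a group of order $q^N(q-1)\geq \frac12 q^{N+1}$, and only the identity fixes two distinct points.
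  \item The integer $t\geq 3$ is fixed. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $t$.
\end{itemize}

\subsection{Subdivisions and the deletion exponent}

\begin{definition}
The graph $K_t'$ has \emph{branch vertices} $v_1,\ldots,v_t$ and, for every pair $\{i,j\}\subseteq[t]$, one \emph{subdividing vertex} which is adjacent exactly to $v_i$ and $v_j$. It has no other edges.
\end{definition}

Since $K_t'$ contains a cycle, we have $m_2(K_t')>1$, so the maximum in (\ref{eqdeletion}) is attained by a subgraph $F$ of minimum degree at least two. If $F$ has $s\geq 3$ branch vertices and $f\leq\binom{s}{2}$ subdividing vertices, then
\begin{equation*}
\frac{v(F)-2}{e(F)-1}=\frac12+\frac{s-3/2}{2f-1}\geq \frac12+\frac{s-3/2}{s^2-s-1}.
\end{equation*}
The last expression is decreasing in $s$. Therefore,
\begin{equation}\label{eqm2}
2-\frac{1}{m_2(K_t')}=\frac32-\frac{t-3/2}{t^2-t-1}.
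\end{equation}

\subsection{Counting over finite fields}

We need two standard facts, and we include their short proofs.

\begin{lemma}\label{lemsub}
Let $U$ be a uniformly random $a$-dimensional subspace of $\mathbb{F}_q^N$. A fixed subspace of dimension $r$ is contained in $U$ with probability at most $q^{-(N-a)r}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemsub}]
The probability is $0$ if $r>a$. Otherwise it equals $\prod_{i=0}^{r-1}\frac{q^a-q^i}{q^N-q^i}$, and each factor is at most $q^{a-N}$.
\end{proof}

\begin{lemma}\label{lempoints}
Let $f_1,\ldots,f_k,g$ be fixed polynomials with integer coefficients. For a field $\mathbb{K}$, let $\mathcal{S}(\mathbb{K})$ be the set of solutions over $\mathbb{K}$ of the system $f_1=\cdots=f_k=0$, $g\neq 0$. Then the following hold for all sufficiently large primes $q$. If $\mathcal{S}(\mathbb{C})$ is empty, then so is $\mathcal{S}(\mathbb{F}_q)$. If $\mathcal{S}(\mathbb{C})$ has dimension $\mu$, then $|\mathcal{S}(\mathbb{F}_q)|\leq Cq^{\mu}$, where $C$ depends only on the polynomials.
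\end{lemma}

\begin{proof}[Proof of Lemma \ref{lempoints}]
After adding a variable for $1/g$, the solutions over $\mathbb{K}$ correspond to the homomorphisms from a finitely generated ring $R$ to $\mathbb{K}$. If $\mathcal{S}(\mathbb{C})$ is empty, then by the Nullstellensatz some positive integer is zero in $R$, which proves the first statement. Otherwise, by Noether normalization, there are $y_1,\ldots,y_\mu\in R$ and a positive integer $b$ such that each generator of $R$ satisfies, in $R[1/b]$, a monic equation over $\mathbb{Z}[1/b][y_1,\ldots,y_\mu]$. For $q>b$, the images of $y_1,\ldots,y_\mu$ then determine a homomorphism to $\mathbb{F}_q$ up to a bounded number of choices.
\end{proof}

\section{A construction of $K_t'$-free graphs from random subspaces}\label{secmain}

This section has four parts. Section III-A describes the construction and states the main theorem. Sections III-B and III-C count the two kinds of copies of $K_t'$ that can occur, and Section III-D completes the proof.

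\subsection{The construction}

Throughout this section, we set
\begin{equation}\label{eqpar}
a=2t-3\quad\text{and}\quad N=4t+2,\quad\text{so that}\quad N-a=2t+5\quad\text{and}\quad N-2a=8.
\end{equation}

\begin{itemize}
  \item Construction I: Let $q$ be a sufficiently large prime, let $0<\gamma\leq 1$, and put $M=\lfloor\gamma q^a\rfloor$. Choose $a$-dimensional subspaces $U_1,\ldots,U_M$ of $\mathbb{F}_q^N$ uniformly and independently. A \emph{point} is an element of $\mathbb{F}_q^N$. A \emph{block of index $l$} is a pair $(l,W)$, where $l\in[M]$ and $W$ is a coset of $U_l$. For $I\subseteq[M]$, let $G_I$ be the bipartite graph between the points and the blocks with index in $I$, in which $x$ is adjacent to $(l,W)$ if and only if $x\in W$.
\end{itemize}

Every point is adjacent to exactly one block of each index in $I$. Hence,
\begin{equation}\label{eqsize}
v(G_I)=q^N+|I|q^{N-a}\leq 2q^N\quad\text{and}\quad e(G_I)=|I|q^N.
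\end{equation}
We will find a set $I$ of size $\Omega(q^a)$ for which $G_I$ is $K_t'$-free. This leads to our main result.

\begin{theorem}\label{thmmain}
For every integer $t\geq 3$, there is a constant $c_t>0$ such that for all $n\geq 2$,
\begin{equation*}
\ex(n,K_t')\geq c_t\, n^{\frac32-\frac{2}{2t+1}}.
\end{equation*}
\end{theorem}

Since $K_t'$ is connected and bipartite, the branch vertices of a copy of $K_t'$ in $G_{[M]}$ are either all points or all blocks. We call a set $J\subseteq[M]$ \emph{point-bad} if it is the set of indices of the blocks in a copy of the first kind, and \emph{block-bad} if it is the set of indices of the blocks in a copy of the second kind.

\subsection{Copies whose branch vertices are points}

\begin{proposition}\label{proppoint}
The expected number of point-bad sets is $O(\gamma^2q^a)$.
\end{proposition}

In a copy of this kind, the indices of the blocks partition the edges of $K_t$ into matchings. We have to count the configurations of $t$ points for which the differences along each matching span a space of prescribed dimension. We do this through the space of affine dependencies of the points.

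Fix a partition of the edge set of $K_t$ into nonempty matchings $P_1,\ldots,P_D$. For a field $\mathbb{K}$, let $e_1,\ldots,e_t$ be the standard basis of $\mathbb{K}^t$, and put
\begin{equation*}
V=\Big\{y\in\mathbb{K}^t:\sum_{u=1}^t y_u=0\Big\}\quad\text{and}\quad L_s=\spn\{e_u-e_v: uv\in P_s\}\subseteq V.
\end{equation*}
Then $\dim V=t-1$ and $\dim L_s=|P_s|$. Given integers $1\leq r\leq t-1$ and $1\leq r_s\leq |P_s|$ for $s\in[D]$, write
\begin{equation*}
z=t-1-r,\qquad z_s=|P_s|-r_s,\qquad \sigma=\sum_{s=1}^D(r_s-1),
\end{equation*}
and
\begin{equation}\label{eqxi}
\xi=\sum_{s=1}^D r_s-\frac{tr}{2}=\frac{tz}{2}-\sum_{s=1}^D z_s.
\end{equation}
The two expressions in (\ref{eqxi}) agree because $\sum_s|P_s|=\frac{t(t-1)}{2}$. Let $\mathcal{V}(\mathbb{K})$ be the set of $z$-dimensional subspaces $Z\subseteq V$ such that $\dim(Z\cap L_s)=z_s$ for all $s\in[D]$. The set $\mathcal{V}(\mathbb{C})$ is a locally closed subvariety of a Grassmannian.

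The next lemma bounds its dimension. As in the rank bounds for design matrices \cite{DSW2014}, we work over $\mathbb{C}$ in order to bound a dimension by a trace.

\begin{lemma}\label{lemdim}
If $\mathcal{V}(\mathbb{C})$ is nonempty, then $\xi\geq 0$ and
\begin{equation*}
\dim\mathcal{V}(\mathbb{C})\leq z+\sigma+2\xi.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemdim}]
Equip $V\subseteq\mathbb{C}^t$ with the standard Hermitian inner product. Since $P_s$ is a matching, the vectors $e_u-e_v$ with $uv\in P_s$ are pairwise orthogonal. Thus, the orthogonal projection onto $L_s$ is
\begin{equation*}
Q_s=\frac12\sum_{uv\in P_s}(e_u-e_v)(e_u-e_v)^{*}.
\end{equation*}
The sum of these projections is half of the Laplacian of $K_t$, so $\sum_s Q_s$ acts on $V$ as multiplication by $\frac t2$.

Let $\mu=\dim\mathcal{V}(\mathbb{C})$, and choose $Z\in\mathcal{V}(\mathbb{C})$ near which $\mathcal{V}(\mathbb{C})$ is a complex manifold of dimension $\mu$. Let $A_s$ be the orthogonal projection of $Z$ onto $Z\cap L_s$. For $y\in Z$, we have $\|A_sy\|\leq\|Q_sy\|$. Hence, the operator
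\begin{equation*}
\Delta=\frac t2\,\mathrm{Id}_Z-\sum_{s=1}^D A_s
\end{equation*}
on $Z$ is positive semidefinite. By (\ref{eqxi}), its trace is $\xi$. This proves that $\xi\geq 0$.

Let $Z^{\perp}$ be the orthogonal complement of $Z$ in $V$, and let $\pi:V\to Z^\perp$ be the orthogonal projection. Then $\dim Z^\perp=r$ and $\dim\pi(L_s)=r_s$. The subspaces near $Z$ are the graphs of linear maps from $Z$ to $Z^\perp$, so the tangent space $\mathcal{T}$ of $\mathcal{V}(\mathbb{C})$ at $Z$ is a $\mu$-dimensional subspace of $\mathrm{Hom}(Z,Z^\perp)$.

\textbf{Claim.} For every $\varphi\in\mathcal{T}$ and every $s\in[D]$, we have $\varphi(Z\cap L_s)\subseteq\pi(L_s)$.

\begin{proof}
Take a holomorphic curve $Z(\tau)$ in $\mathcal{V}(\mathbb{C})$ such that $Z(\tau)$ is the graph of $\varphi_\tau$, where $\varphi_0=0$ and the derivative of $\varphi_\tau$ at $0$ is $\varphi$. The dimension of $Z(\tau)\cap L_s$ is constant. Therefore, each $y\in Z\cap L_s$ extends to a holomorphic family $y(\tau)\in Z(\tau)\cap L_s$ with $y(0)=y$. Write $y(\tau)=w(\tau)+\varphi_\tau(w(\tau))$ with $w(\tau)\in Z$. Differentiating at $0$ and applying $\pi$, we get $\varphi(y)=\pi(y'(0))$, and $y'(0)\in L_s$.
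\end{proof}

Equip $\mathrm{Hom}(Z,Z^\perp)$ with the Hilbert--Schmidt inner product. Choose an orthonormal basis $\varphi_1,\ldots,\varphi_{zr}$ of this space whose first $\mu$ members span $\mathcal{T}$. By the definition of $\Delta$,
\begin{equation}\label{eqtrace}
\frac{t\mu}{2}=\sum_{k=1}^{\mu}\frac t2\tr(\varphi_k\varphi_k^*)=\sum_{s=1}^D\sum_{k=1}^{\mu}\|\varphi_kA_s\|^2+\sum_{k=1}^{\mu}\tr(\varphi_k\Delta\varphi_k^*).
\end{equation}
Let $R_s$ be the orthogonal projection of $Z^\perp$ onto $\pi(L_s)$. By the claim, $\varphi_kA_s=R_s\varphi_kA_s$ for $k\leq\mu$. The map $\varphi\mapsto R_s\varphi A_s$ is an orthogonal projection of rank $z_sr_s$ on $\mathrm{Hom}(Z,Z^\perp)$. Thus,
\begin{equation*}
\sum_{k=1}^{\mu}\|\varphi_kA_s\|^2\leq\sum_{k=1}^{zr}\|R_s\varphi_kA_s\|^2=z_sr_s.
\end{equation*}
Similarly, the map $\varphi\mapsto\varphi\Delta$ is positive semidefinite with trace $r\xi$, so the last sum in (\ref{eqtrace}) is at most $r\xi\leq t\xi$. Finally, we have $\sum_s z_s\leq\frac{tz}{2}$ since $\xi\geq 0$, and $z_s\leq |P_s|\leq\frac t2$. It follows that
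\begin{equation*}
\frac{t\mu}{2}\leq\sum_{s=1}^D z_s+\sum_{s=1}^D z_s(r_s-1)+t\xi\leq\frac{tz}{2}+\frac{t\sigma}{2}+t\xi,
\end{equation*}
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proppoint}]
Consider a copy of $K_t'$ whose branch vertices are the distinct points $x_1,\ldots,x_t$. Let $l_1,\ldots,l_D$ be the distinct indices of its blocks, and let $P_s$ be the set of pairs $uv$ whose subdividing vertex has index $l_s$. Two distinct blocks of the same index have no common neighbour, so each $P_s$ is a matching. In particular, $D\geq t-1\geq 2$. Moreover,
\begin{equation}\label{eqsupport1}
\spn\{x_u-x_v:uv\in P_s\}\subseteq U_{l_s}\quad\text{for all } s\in[D].
\end{equation}
Let $r_s\geq 1$ be the dimension of the span in (\ref{eqsupport1}), and let $r$ be the dimension of $\aff\{x_1,\ldots,x_t\}$. There are $O(1)$ possibilities for the partition and for the numbers $r,r_1,\ldots,r_D$, so we may fix them. Let $\mathcal{X}$ be the set of all $t$-tuples of distinct points of $\mathbb{F}_q^N$ having these dimensions.

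We first bound $|\mathcal{X}|$. A tuple in $\mathcal{X}$ is determined by $x_1$ and by the linear map $V\to\mathbb{F}_q^N$, $y\mapsto\sum_u y_ux_u$. This map has rank $r$, and its restriction to $L_s$ has rank $r_s$. Hence, its kernel belongs to $\mathcal{V}(\mathbb{F}_q)$, and
\begin{equation*}
|\mathcal{X}|\leq q^{N+Nr}\,|\mathcal{V}(\mathbb{F}_q)|.
\end{equation*}
Represent subspaces by matrices in reduced row echelon form. Once the pivot columns are fixed, membership in $\mathcal{V}(\mathbb{K})$ is expressed by linear equations and by the vanishing or non-vanishing of certain minors. So $\mathcal{V}(\mathbb{K})$ is a union of $O(1)$ sets of the form considered in Lemma \ref{lempoints}, defined by integer polynomials that do not depend on $\mathbb{K}$. By Lemmas \ref{lempoints} and \ref{lemdim}, for large $q$, either $\mathcal{X}$ is empty, or $\xi\geq 0$ and
\begin{equation*}
|\mathcal{X}|=O\big(q^{N+Nr+z+\sigma+2\xi}\big).
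\end{equation*}

For a fixed tuple in $\mathcal{X}$ and fixed distinct indices $l_1,\ldots,l_D$, by Lemma \ref{lemsub}, (\ref{eqsupport1}) holds with probability at most $q^{-(N-a)\sum_s r_s}$. The dilations act freely on $\mathcal{X}$ and preserve (\ref{eqsupport1}). Thus, if $(l_1,\ldots,l_D)$ satisfies (\ref{eqsupport1}) for one tuple in $\mathcal{X}$, then it does so for at least $\frac12q^{N+1}$ tuples. The expected number of such sequences $(l_1,\ldots,l_D)$ is therefore at most
\begin{equation*}
2q^{-N-1}\cdot M^D\cdot|\mathcal{X}|\cdot q^{-(N-a)\sum_s r_s}=O(\gamma^Dq^{\theta}),
\end{equation*}
where
\begin{equation*}
\theta=aD+Nr+z+\sigma+2\xi-1-(N-a)\sum_{s=1}^D r_s.
\end{equation*}
Substituting $D=\sum_s r_s-\sigma$ and $\sum_s r_s=\frac{tr}{2}+\xi$, and using (\ref{eqpar}), we obtain
\begin{align*}
\theta&=Nr+z-1-(a-1)\sigma+2\xi-8\Big(\frac{tr}{2}+\xi\Big)\\
&=t-2+r-(a-1)\sigma-6\xi\\
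&\leq 2t-3=a.
\end{align*}
Since $\gamma^D\leq\gamma^2$, the proposition follows.
\end{proof}

\subsection{Copies whose branch vertices are blocks}

\begin{proposition}\label{propblock}
The expected number of block-bad sets is $O(\gamma^2q^a)$.
\end{proposition}

In a copy of this kind, each block contains $t-1$ of the subdividing points. We will record only an affine basis of these points for each block, and we will choose the bases greedily in a suitable order.

Let $p_{ij}=p_{ji}$, for $\{i,j\}\subseteq[t]$ with $i\neq j$, be $\binom t2$ distinct points, and let $\prec$ be a linear order on $[t]$. For $i\in[t]$, define
\begin{equation*}
B_i=\big\{j\in[t]\setminus\{i\}:~p_{ij}\notin\aff\{p_{ik}:k\prec j,~k\neq i\}\big\}.
\end{equation*}
The points $p_{ij}$ with $j\in B_i$ are affinely independent, and $|B_i|\geq 2$. If $j\notin B_i\cup\{i\}$, then $p_{ij}$ has a unique expression as an affine combination of these points. Let $C_{ij}\subseteq B_i$ be the set of indices with a nonzero coefficient in this expression. All elements of $C_{ij}$ precede $j$, and $|C_{ij}|\geq 2$ because the points are distinct. Put
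\begin{equation*}
\rho_i=|B_i|,\qquad \nu_i=|\{j\in B_i:i\prec j\}|,\qquad \kappa_i=\sum_{j\notin B_i\cup\{i\}}(|C_{ij}|-2).
\end{equation*}

\begin{lemma}\label{lemorder}
For any $\binom t2$ distinct points $p_{ij}$, there is a linear order on $[t]$ such that
\begin{equation}\label{eqorder}
\sum_{i=1}^t\big((2t+4)\rho_i-4t\nu_i-\kappa_i\big)\geq 4t(t-1).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemorder}]
Choose the order uniformly at random, and put $m=t-1$. It suffices to show that each summand in (\ref{eqorder}) has expectation at least $4m$.

Fix $i$. For $j\neq i$, let $\mathrm{pos}(j)\in[m]$ be the position of $j$ in the order restricted to $[t]\setminus\{i\}$. Given this restricted order, $i$ occupies one of $t$ equally likely slots, so $i\prec j$ with probability $\mathrm{pos}(j)/t$. Therefore,
\begin{equation}\label{eqpos}
\mathbb{E}\big[(2t+4)\rho_i-4t\nu_i\big]=\mathbb{E}\Big[\sum_{j\in B_i}\big(2t+4-4\,\mathrm{pos}(j)\big)\Big].
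\end{equation}

Now fix $j\neq i$, and condition on the relative order $k_1\prec\cdots\prec k_{m-1}$ of $[t]\setminus\{i,j\}$. Let $h_j$ be the least $h$ such that $p_{ij}\in\aff\{p_{ik_1},\ldots,p_{ik_h}\}$, and set $h_j=m$ if there is no such $h$. Since the points are distinct, $2\leq h_j\leq m$. Under this conditioning, $\mathrm{pos}(j)$ is uniform on $[m]$, and $j\in B_i$ if and only if $\mathrm{pos}(j)\leq h_j$. Thus, the conditional contribution of $j$ to (\ref{eqpos}) is
\begin{equation*}
\frac1m\sum_{b=1}^{h_j}(2t+4-4b)=\frac{2h_j(m+2-h_j)}{m}=4+\frac{2(h_j-2)(m-h_j)}{m}.
\end{equation*}
Summing over $j$, we get
\begin{equation}\label{eqmain1}
\mathbb{E}\big[(2t+4)\rho_i-4t\nu_i\big]=4m+2\Lambda,\quad\text{where}\quad\Lambda=\frac1m\sum_{j\neq i}\mathbb{E}\big[(h_j-2)(m-h_j)\big]\geq 0.
\end{equation}

It remains to bound $\kappa_i$. At most two elements of any set $C_{ik}$ have position at most $2$. Hence, $\kappa_i$ is at most the number of pairs $(j,k)$ such that $k\notin B_i\cup\{i\}$, $j\in C_{ik}$ and $\mathrm{pos}(j)\geq 3$. Fix $j$ and condition as above. If $j$ occurs as the first entry of such a pair, then $3\leq\mathrm{pos}(j)\leq h_j$, and this event has probability $(h_j-2)/m$. Moreover, if $j\in C_{ik_b}$, then solving the affine relation for $p_{ij}$ shows that $p_{ij}\in\aff\{p_{ik_1},\ldots,p_{ik_b}\}$. This forces $h_j\leq b\leq m-1$, so there are at most $m-h_j$ choices for $k$. Consequently, $\mathbb{E}[\kappa_i]\leq\Lambda$. Together with (\ref{eqmain1}), this shows that the $i$-th summand has expectation at least $4m+\Lambda\geq 4m$.
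\end{proof}

\begin{proof}[Proof of Proposition \ref{propblock}]
Consider a copy of $K_t'$ whose branch vertices are blocks of indices $l_1,\ldots,l_t$, and let $p_{ij}$ be its subdividing points. The indices are distinct, since any two of the blocks have a common neighbour. By Lemma \ref{lemorder}, we can relabel the branch vertices so that (\ref{eqorder}) holds for the natural order on $[t]$. There are $O(1)$ possibilities for the sets $B_i$ and $C_{ij}$, so we may fix one choice satisfying (\ref{eqorder}).

Call a pair $\{i,j\}$ \emph{free} if $j\in B_i$ and $i\in B_j$, and let $f$ be the number of free pairs. Counting each free pair at its smaller element gives $f\leq\sum_i\nu_i$. Let $\mathcal{M}$ be the set of ordered pairs $(i,j)$ with $i\in B_j$ and $j\notin B_i$. Then
\begin{equation}\label{eqfree}
2f+|\mathcal{M}|=\sum_{i=1}^t\rho_i.
\end{equation}
Let $\mathcal{Y}$ be the set of all ways to assign a point $y_{ij}=y_{ji}\in\mathbb{F}_q^N$ to each pair $\{i,j\}$ with $j\in B_i$ or $i\in B_j$, subject to the following two conditions:
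\begin{enumerate}
  \item for every $i$, the points $y_{ij}$ with $j\in B_i$ are affinely independent;
  \item for every $(i,j)\in\mathcal{M}$, we have $y_{ij}\in\aff\{y_{ik}:k\in C_{ij}\}$.
\end{enumerate}
The copy under consideration gives an element of $\mathcal{Y}$, namely $y_{ij}=p_{ij}$, for which
\begin{equation}\label{eqsupport2}
\spn\{y_{ij}-y_{ik}:j,k\in B_i\}\subseteq U_{l_i}\quad\text{for all } i\in[t].
\end{equation}

To bound $|\mathcal{Y}|$, choose the points $y_{ij}$ in increasing order of $i+j$. There are at most $q^N$ choices for a free pair. If $(i,j)\in\mathcal{M}$, then every $k\in C_{ij}$ satisfies $k\in B_i$ and $k<j$, so $y_{ik}$ has already been chosen, and there are at most $q^{|C_{ij}|-1}$ choices for $y_{ij}$. Hence $|\mathcal{Y}|\leq q^{\eta}$, where, by (\ref{eqfree}) and $N-2=4t$,
\begin{align*}
\eta&=Nf+\sum_{(i,j)\in\mathcal{M}}(|C_{ij}|-1)\\
&=4tf+\sum_{i=1}^t\rho_i+\sum_{(i,j)\in\mathcal{M}}(|C_{ij}|-2)\\
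&\leq\sum_{i=1}^t(4t\nu_i+\rho_i+\kappa_i).
\end{align*}

The span in (\ref{eqsupport2}) has dimension $\rho_i-1$. For a fixed element of $\mathcal{Y}$ and fixed distinct indices $l_1,\ldots,l_t$, by Lemma \ref{lemsub}, (\ref{eqsupport2}) holds with probability at most $q^{-(N-a)\sum_i(\rho_i-1)}$. The dilations preserve (\ref{eqsupport2}), and they act freely on $\mathcal{Y}$ because $\rho_1\geq 2$. Therefore, the expected number of sequences $(l_1,\ldots,l_t)$ of distinct indices that satisfy (\ref{eqsupport2}) for some element of $\mathcal{Y}$ is at most $2\gamma^tq^{\theta}$, where
\begin{align*}
\theta&=ta+\eta-(N-a)\sum_{i=1}^t(\rho_i-1)-N-1\\
&\leq (t-1)N-1-\sum_{i=1}^t\big((2t+4)\rho_i-4t\nu_i-\kappa_i\big)\\
&\leq (t-1)(4t+2)-1-4t(t-1)=a.
\end{align*}
Here the second line uses $N-a=2t+5$, and the third uses (\ref{eqorder}). Since $\gamma^t\leq\gamma^2$, the proposition follows.
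\end{proof}

\subsection{An improved lower bound for $\ex(n,K_t')$}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Propositions \ref{proppoint} and \ref{propblock}, there is a constant $C\geq 1$, depending only on $t$, such that the expected number of point-bad and block-bad sets is at most $C\gamma^2q^a$ for all large primes $q$. Take $\gamma=\frac{1}{4C}$, and fix subspaces $U_1,\ldots,U_M$ for which there are at most $\frac14\gamma q^a$ such sets. Remove one index from each of them, and let $I$ be the set of remaining indices. Then $G_I$ is $K_t'$-free, and for large $q$,
\begin{equation*}
|I|\geq M-\frac14\gamma q^a\geq\frac12\gamma q^a.
\end{equation*}
By (\ref{eqsize}), $G_I$ has at most $2q^N$ vertices and at least $\frac12\gamma q^{N+a}$ edges.

Given a large integer $n$, Bertrand's postulate provides a prime $q$ with $\frac12(n/2)^{1/N}\leq q\leq(n/2)^{1/N}$. Adding isolated vertices to $G_I$, we get $\ex(n,K_t')=\Omega(n^{1+a/N})$, and
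\begin{equation*}
1+\frac aN=\frac{6t-1}{4t+2}=\frac32-\frac{2}{2t+1}.
\end{equation*}
The finitely many remaining values of $n\geq 2$ are covered by decreasing $c_t$.
\end{proof}

\begin{remark}\label{rempar}
The choice (\ref{eqpar}) comes from the copies with affinely independent points and pairwise distinct indices. For general $a$ and $N$, the first moment calculation for these copies requires
\begin{equation*}
(t^2-t-1)a\leq\binom{t-1}{2}N+1.
\end{equation*}
The last term comes from the $q-1$ scalar multiples of a copy, and without it one recovers the deletion exponent. The values in (\ref{eqpar}) satisfy this condition with equality. Lemmas \ref{lemdim} and \ref{lemorder} show that no other kind of copy contributes a higher power of $q$.
\end{remark}

\section{The number of $K_t'$-free graphs and multicolour Ramsey numbers}\label{secapp}

In this section, we derive two consequences of Theorem \ref{thmmain}. The first one rests on the following result, which was proved by the container method.

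\begin{theorem}\cite{FMS2020}\label{thmfms}
Let $H$ be a graph containing a cycle, and suppose that (\ref{eqconj}) holds for some $\varepsilon>0$. Then there is a constant $C$ such that, for infinitely many $n$, the number of $H$-free graphs with vertex set $[n]$ is at most $2^{C\cdot\ex(n,H)}$.
\end{theorem}

\begin{corollary}\label{corcount}
For every $t\geq 3$, the graph $K_t'$ satisfies (\ref{eqconj}) for some $\varepsilon>0$. Consequently, the number of $K_t'$-free graphs with vertex set $[n]$ is $2^{O(\ex(n,K_t'))}$ for infinitely many $n$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{corcount}]
By (\ref{eqm2}), the exponent in Theorem \ref{thmmain} exceeds $2-1/m_2(K_t')$ by
\begin{equation*}
\frac{t-3/2}{t^2-t-1}-\frac{2}{2t+1}=\frac{1}{2(2t+1)(t^2-t-1)}>0.
\end{equation*}
This gives (\ref{eqconj}), and Theorem \ref{thmfms} applies.
\end{proof}

Let $R_k(H)$ be the least $n$ such that every colouring of the edges of $K_n$ with $k$ colours contains a monochromatic copy of $H$. The usual random covering argument turns Theorem \ref{thmmain} into the following bound.

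\begin{corollary}\label{corramsey}
For every fixed $t\geq 3$, as $k\to\infty$,
\begin{equation*}
R_k(K_t')=\Omega\Big(\big(k/\log k\big)^{\frac{4t+2}{2t+5}}\Big).
\end{equation*}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{corramsey}]
By Theorem \ref{thmmain}, there is a $K_t'$-free graph $G$ on $[n]$ with edge density $p=\Omega(n^{-\frac{2t+5}{4t+2}})$. Take the images of $G$ under $k$ independent random permutations of $[n]$. The expected number of pairs covered by none of them is at most $\binom n2e^{-pk}$. This is less than $1$ when $n=\lfloor c(k/\log k)^{\frac{4t+2}{2t+5}}\rfloor$ for a sufficiently small constant $c>0$. Choose images that cover all pairs, and colour each pair by the first image containing it. Every colour class is then $K_t'$-free.
\end{proof}

\section{Concluding Remarks and Further Research}

We have shown that the deletion method does not give the correct exponent of $\ex(n,K_t')$ for any $t\geq 3$. Table \ref{table1} compares our exponent with the previous bounds for $t\geq 6$. For $t\leq 5$, the exponent $\frac43$ given by generalized quadrangles is larger than ours.

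\begin{table}[h]
\caption{Exponents in the lower and upper bounds for $\ex(n,K_t')$}
\label{table1}
\centering
\begin{tabular}{cccc}
  \toprule
  $t$ & Deletion method \cite{CL2021} & Theorem \ref{thmmain} & Upper bound \cite{Janzer2019}\\
  \midrule
  $6$ & $39/29\approx1.3448$ & $35/26\approx1.3462$ & $13/9\approx1.4444$\\
  \midrule
  $7$ & $56/41\approx1.3659$ & $41/30\approx1.3667$ & $16/11\approx1.4545$\\
  \midrule
  $8$ & $76/55\approx1.3818$ & $47/34\approx1.3824$ & $19/13\approx1.4615$\\
  \midrule
  general & $\frac32-\frac{t-3/2}{t^2-t-1}$ & $\frac32-\frac{2}{2t+1}$ & $\frac32-\frac{1}{4t-6}$\\
  \bottomrule
\end{tabular}
\end{table}

A large gap remains. As $t\to\infty$, our exponent is $\frac32-\frac{1+o(1)}{t}$, while the upper bound is $\frac32-\frac{1+o(1)}{4t}$, and it would be interesting to improve either constant. Our construction also does not apply to the subdivision of $K_{s,t}$, because the cosets of two subspaces in general position already form large grids. Proving (\ref{eqconj}) for all $1$-subdivisions will therefore require a different construction.

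\end{document}
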